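\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cW}{\mathcal W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Time inhomogeneous Stochastic Differential Equations involving the local time on curves: measurable skewness and the sharp Sobolev regularity of the curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
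We study one-dimensional Stochastic Differential Equations (SDE) involving the local time of the unknown process on finitely many disjoint curves. We prove strong existence and pathwise uniqueness for arbitrary Borel skewness coefficients with values in $[-1,1]$, curves of class $H^1$, and a diffusion coefficient that may jump across the curves. The only regularity in time asked of the diffusion coefficient is that the ratio of its two traces on each curve has one-sided limits. Two counterexamples show that the result is sharp. For every constant skewness $\beta\neq0$, uniqueness in law fails for Brownian motion skewed on some curve that belongs to $W^{1,p}$ for all $p<2$. It also fails on a fixed interface if the ratio of the traces is merely measurable.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\subsection{Presentation}

Le Gall \cite{LG84} proved that the time homogeneous equation
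$$dX_t=\sigma(X_t)dW_t+\int_\R dL^x_t(X)\,\nu(dx)$$
has a unique strong solution if $\sigma$ has bounded variation and a positive lower bound, and $\nu$ is a finite signed measure with atoms of size less than one. The basic example is the Skew Brownian motion ($\sigma\equiv1$, $\nu=\beta\delta_0$), which exists exactly for $|\beta|\le1$ \cite{HS}.

This paper is about the time inhomogeneous equation
\begin{equation}\label{eq:X}
dX_t=\sigma(t,X_t)dW_t+b(t,X_t)dt+\sum_{i=1}^I\beta_i(t)\,dL^{x_i}_t(X),\quad t\in[0,T],\quad X_0=x_0,
\end{equation}
where $L^{x_i}(X)$ is the symmetric local time on the curve $x_i$. \'Etor\'e and Martinez \cite[Theorem 3.5]{EM} state strong existence and pathwise uniqueness for \eqref{eq:X} under the following assumptions. The curves are disjoint and $C^1$, the $\beta_i$ are $C^1$ with values in $(-1,1)$, $b$ is bounded, and $\sigma$ is bounded and uniformly positive. Off the curves, $\sigma$ is continuous with a bounded continuous space derivative (their $\mathbf H^{(x_i)}$-hypothesis). Finally, each jump of $\sigma^2$ is dominated by the time average of the jumps at the same level (their $\mathbf{AJ}^{(x_i)}$-hypothesis). This last condition forbids, for instance, a jump of $\sigma$ along a single strictly monotone curve.

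Other works treat related equations. For $\sigma\equiv1$, $b\equiv0$ and one constant curve, any Borel $\beta$ with values in $[-1,1]$ is admissible: uniqueness is due to Weinryb \cite{We}, and existence is proved in \cite{EM12,BO}. This rests on the fact that $|X|$ is then a reflected Brownian motion. Wilson \cite{Wi} treats general measures in space with a time-dependent weight. Like \cite{LG84,EM}, he removes the local times by a change of variable, which requires regularity in time. Martinez and Ohavi \cite{MO} solve the martingale problem for spider diffusions with regular time-dependent coefficients. For skew CIR processes, Trutnau \cite{Tr} allows continuous curves of bounded variation under a one-sided bound on their derivative, and asks how far such bounds can be relaxed. For total reflection, Wang \cite{Wa} constructs a singular increasing curve for which there is no solution.

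We show that under $\mathbf H^{(x_i)}$ alone, and in fact under much less, \eqref{eq:X} is well posed for all Borel $\beta_i$ with values in $[-1,1]$ and all disjoint $H^1$ curves (Theorem \ref{thm:main}). Since \eqref{eq:X} makes sense for continuous curves of bounded variation, one would like the result for all such curves, and with no regularity of $\sigma$ in time. We disprove both statements (Theorems \ref{thm:curve} and \ref{thm:ratio}). The first fails even for $\sigma\equiv1$ and an arbitrarily small constant skewness.

The paper is organized as follows. Section \ref{sec:prelim} contains preliminary material. Section \ref{sec:main} states the results and reduces Theorem \ref{thm:main} to a parabolic transmission problem with a measurable transmission coefficient. Section \ref{sec:PDE} solves this problem in $L^2$ and shows that the expected local time of any solution is absolutely continuous in time. Section \ref{sec:counter} gives the counterexamples. An Appendix contains two technical proofs.

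\subsection{Notations}

We set $E=[0,T]\times\R$ and $\sgn(0)=0$. For a continuous semimartingale $Z$, the symmetric local time is defined by Tanaka's formula $d|Z-z|=\sgn(Z-z)dZ+dL^z(Z)$. For a continuous function $\gamma$ of bounded variation, $L^\gamma(Z)=L^0(Z-\gamma)$. We write $\|\cdot\|_2$ for $L^2$ norms and $[\cdot]_\theta$ for the $\theta$-H\"older seminorm. The constant $C$ may change from line to line.

Throughout, the coefficients are Borel and satisfy
$$0<m\le\sigma\le M,\qquad |b(t,x)|\le B(t)\ \text{ with }B\in L^2(0,T),\qquad |\beta_i|\le1.$$
The curves are continuous, of bounded variation, and satisfy $x_1(t)<\dots<x_I(t)$ for all $t$. We use three hypotheses on $\sigma$.

The $\mathbf T$-hypothesis (traces): there are functions $\sigma_i^\pm$ and a constant $K$ such that
$$|\sigma(t,x_i(t)\pm z)-\sigma_i^\pm(t)|\le K\sqrt z\qquad(t\in[0,T],\ z>0).$$
As $\sigma$ is bounded, this is a condition near the curves only.

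The $\mathbf R$-hypothesis (ratios): each $\rho_i=\sigma_i^+/\sigma_i^-$ has left and right limits at every time.

The $\mathbf V$-hypothesis (Le Gall's condition, in moving frames): there are finitely many nondecreasing functions $f_j$ and continuous functions $\gamma_j$ of bounded variation such that
$$|\sigma(t,x)-\sigma(t,y)|^2\le\sum_j|f_j(x-\gamma_j(t))-f_j(y-\gamma_j(t))|\qquad(t\in[0,T],\ x,y\in\R).$$

\section{Preliminaries and known results}\label{sec:prelim}
\subsection{Known results}

If $Z=Z_0+N+A$ is a continuous semimartingale and $|A|_T$ is the total variation of $A$, Tanaka's formula gives
\begin{equation}\label{eq:LT}
\sup_z\E L^z_T(Z)\le C\,\E\big(\langle N\rangle_T^{1/2}+|A|_T\big).
\end{equation}
By the occupation times formula \cite[Chapter VI]{RY}, a solution of \eqref{eq:X} spends zero time on any continuous curve of bounded variation. We also use the following results.
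\begin{itemize}
\item[(K1)] If $b$ is bounded, the curves are $C^1$, and the $\beta_i$ are $C^1$ with values in $(-1,1)$, then \eqref{eq:X} has a weak solution \cite[Theorem 3.5, first part]{EM}.
\item[(K2)] Weak existence and pathwise uniqueness imply strong existence (the Yamada--Watanabe theorem, in the general form of \cite{Ku}).
\item[(K3)] As $h\downarrow0$, the solution of $dX=dW+\theta h^{-1}\1_{(0,h)}(X)dt$, $X_0=0$, converges in probability, uniformly on $[0,1]$, to the solution of $X=W+\tanh(\theta)L^0(X)$ \cite[Section 3]{LG84}.
\end{itemize}

\subsection{The maximum of two solutions}

The next lemma combines Le Gall's local time method \cite{LG83} with an idea of Weinryb \cite{We}, also used in \cite{Tr}.

\begin{lemma}\label{lem:max}
Assume $\mathbf V$. If $X$ and $X'$ solve \eqref{eq:X} with the same Brownian motion and arbitrary initial values, then $X\vee X'$ is a solution.
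\end{lemma}
\begin{proof}
Add the pairs $(\sgn,x_i)$ to the list $(f_j,\gamma_j)$. Set $D=X-X'$ and $\Phi=\sum_j|f_j(X-\gamma_j)-f_j(X'-\gamma_j)|$. We claim that
\begin{equation}\label{eq:LG}
\int_0^T\1_{D_t>0}\,\Phi_t\,D_t^{-1}dt<\infty\quad\text{a.s.}
\end{equation}
By stopping, we may assume that the $f_j$ and the local times $L^{x_i}(X)$, $L^{x_i}(X')$ are bounded. The processes $Z^\theta=X'+\theta D-\gamma_j$, $\theta\in[0,1]$, satisfy $d\langle Z^\theta\rangle\ge m^2dt$. If $f$ is a mollification of $f_j$, then
$$\E\int_0^T\1_{D>0}\frac{f(X-\gamma_j)-f(X'-\gamma_j)}{D}dt\le\int_0^1\E\int_0^Tf'(Z^\theta)\,dt\,d\theta\le\frac{2\|f_j\|_\infty}{m^2}\sup_{\theta,z}\E L^z_T(Z^\theta).$$
The right side is finite by \eqref{eq:LT}. Since $X-\gamma_j$ and $X'-\gamma_j$ spend zero time at the discontinuities of $f_j$, Fatou's lemma gives \eqref{eq:LG}.

Let $\phi(t,x)$ be $x$ or $|x-x_i(t)|$, and let $\Delta_t=\phi(t,X_t)-\phi(t,X'_t)$. Then $|\Delta|\le|D|$ and $d\langle D\rangle+d\langle\Delta\rangle\le C\Phi\,dt$. Take a smooth $\psi$ equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$, and apply It\^o's formula to $\psi(D/\eps)\Delta$. The second order terms are at most $C\int\1_{0<D<\eps}\Phi D^{-1}dt$, which tends to $0$ with $\eps$. The integral $\int\eps^{-1}\Delta\psi'(D/\eps)dD$ tends to $0$ by dominated convergence. Hence $V=X\vee X'$ satisfies
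$$d\phi(t,V_t)=\1_{D>0}\,d\phi(t,X_t)+\1_{D\le0}\,d\phi(t,X'_t).$$
With $\phi=x$, this is \eqref{eq:X} for $V$, with $dL^{x_i}$ replaced by $dK^i=\1_{D>0}dL^{x_i}(X)+\1_{D\le0}dL^{x_i}(X')$. With $\phi=|x-x_i|$, it reads $d|V-x_i|=\sgn(V-x_i)d(V-x_i)+dK^i$. So $K^i=L^{x_i}(V)$.
\end{proof}

\subsection{Bounds and compactness for fixed interfaces}

Consider constant curves $c_i$ with $c_{i+1}-c_i\ge2$, and the equation
\begin{equation}\label{eq:Y}
dY_t=\sigma(t,Y_t)dW_t+b(t,Y_t)dt+\sum_i\beta_i(t)\,dL^{c_i}_t(Y).
\end{equation}
We write $L^i=L^{c_i}(Y)$, and $\mu_i$ for the measure on $[0,T]$ defined by $\mu_i([0,t])=\E L^i_t$.

\begin{lemma}\label{lem:bounds}
Let $Y$ solve \eqref{eq:Y}, with any initial law.

i) $\E|Y_t-Y_s|^4+\E|L^i_t-L^i_s|^4\le C|t-s|^2$, where $C$ depends only on $I,M,T,\|B\|_2$.

ii) For a.e. $t$, $Y_t$ has a density $p(t,\cdot)$, and $\|p\|_{L^2(E)}\le C$, where $C$ depends also on $m$.
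\end{lemma}
\begin{proof}
Let $\phi$ equal $|x-c_i|$ near $c_i$, be smooth elsewhere, and be constant for $|x-c_i|\ge1$. Then $d\phi(Y)=dZ+dL^i$, with $dZ=\phi'\sigma dW+(\phi'b+\frac12\phi''\sigma^2)dt$. Considering the first and last visits to $c_i$ in $[s,t]$, we see that $L^i_t-L^i_s$ is at most the oscillation of $Z$ on $[s,t]$. The Burkholder--Davis--Gundy inequality gives i).

Let $Y'$ be an independent copy of $Y$, and $\phi_\eps$ an even mollifier. By the occupation times formula,
$$\int_0^T\|\phi_\eps*\mathrm{Law}(Y_t)\|_2^2\,dt=\E\int_0^T(\phi_\eps*\phi_\eps)(Y_t-Y'_t)\,dt\le m^{-2}\sup_z\E L^z_T(Y-Y').$$
This is bounded by \eqref{eq:LT} and i), which proves ii).
\end{proof}

\begin{lemma}\label{lem:limit}
Let $Y^n$ solve \eqref{eq:Y} from a fixed point, with $b=0$ and coefficients $\sigma^n\in[m,M]$, $\beta_i^n$ that converge a.e. to $\sigma$, $\beta_i$. Assume that the measures $\mu_i^n$ have uniformly integrable densities. Then $(Y^n)$ is tight, and every limit in law solves \eqref{eq:Y} with coefficients $\sigma,\beta_i$.
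\end{lemma}
\begin{proof}
We follow \cite[Section 2.6]{Kr}. By Lemma \ref{lem:bounds} and Skorokhod's representation, we may assume that $(Y^n,W^n,L^{i,n})\to(Y,W,K^i)$ uniformly a.s. along a subsequence. Then $W$ is a Brownian motion in the filtration of the limit, $Y$ has a density in $L^2(E)$, $dK^i$ is carried by $\{Y=c_i\}$, and $\E K^i_t$ is absolutely continuous in $t$.

If $\phi^n\to\phi$ boundedly and a.e., then $\int\phi^n(t,Y^n)dW^n\to\int\phi(t,Y)dW$ in probability. Indeed, this holds for a fixed bounded continuous function, and the error made in replacing $\phi^n$ and $\phi$ by such a function is controlled by It\^o's isometry, tightness and Lemma \ref{lem:bounds} ii). In the same way, uniform integrability gives $\int\beta_i^ndL^{i,n}\to\int\beta_idK^i$. So we may pass to the limit in \eqref{eq:Y} and in
$$d|Y^n-c_i|=\sgn(Y^n-c_i)\sigma^n dW^n+\sum_j\sgn(c_j-c_i)\beta_j^n\,dL^{j,n}+dL^{i,n}.$$
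The limit of the last identity is Tanaka's formula for $Y$, with $K^i$ in place of $L^{c_i}(Y)$. Hence these two processes are equal.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:main}
\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $x_1<\dots<x_I$ belong to $H^1(0,T)$, and let $\beta_i:[0,T]\to[-1,1]$ be Borel. Under $\mathbf T$ and $\mathbf R$, equation \eqref{eq:X} has a weak solution, which is unique in law. If $\mathbf V$ also holds, then pathwise uniqueness holds and the solution is strong. Both uniqueness statements are valid for any initial law.
\end{theorem}

\begin{corollary}
Let the $x_i$ and $\beta_i$ be as above. Assume that off the curves $\sigma$ is continuous, and that between consecutive curves and on the two outer regions it is uniformly $\frac12$-H\"older in $x$. Then \eqref{eq:X} has a unique strong solution. This applies in particular under $\mathbf H^{(x_i)}$.
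\end{corollary}
\begin{proof}
$\mathbf T$ is clear. The traces are uniform limits of continuous functions of $t$, so $\mathbf R$ holds. For $\mathbf V$, take $f_0(x)=Cx$, $\gamma_0=0$, and $f_i=M^2\sgn$, $\gamma_i=x_i$.
\end{proof}

The next two theorems show that $H^1=W^{1,2}$ is the exact threshold in the scale $W^{1,p}$, and that $\mathbf R$ cannot be dropped.

\begin{theorem}\label{thm:curve}
Let $0<|\beta|\le1$. There is a curve $\gamma\in\bigcap_{p<2}W^{1,p}(0,T)$, with $\gamma(0)=0$ and piecewise linear on $[s,T]$ for every $s>0$, such that the equation
\begin{equation}\label{eq:skew}
X_t=W_t+\beta L^\gamma_t(X)
\end{equation}
has two weak solutions with different laws.
\end{theorem}

\begin{theorem}\label{thm:ratio}
Let $T=1$, $I=1$, $x_1\equiv0$, $x_0=0$ and $b\equiv0$. There are $\eta>0$ and Borel functions $\sigma^\pm:[0,1]\to\{\eta,1\}$ and $\beta_1$, with $\sup|\beta_1|<1$, such that for
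$$\sigma(t,x)=\sigma^+(t)\1_{x\ge0}+\sigma^-(t)\1_{x<0}$$
equation \eqref{eq:X} has two weak solutions with different laws. This $\sigma$ satisfies $\mathbf T$ and $\mathbf V$.
\end{theorem}

\begin{remark}
The range $[-1,1]$ is maximal by \cite{HS}. In this range the curves cannot be allowed to touch. Indeed, take $\sigma\equiv1$, $b\equiv0$, $x_0=0$, $x_2(t)=-x_1(t)=t$ and $\beta_2=-\beta_1=1$. Then Brownian motion reflected above $x_2$ and Brownian motion reflected below $x_1$ are both solutions. We do not treat touching curves when $\sup|\beta_i|<1$, and we do not claim that the rate $\sqrt z$ in $\mathbf T$ is optimal.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

The proof uses the following proposition, which is proved in Section \ref{sec:PDE}.

\begin{proposition}\label{prop:key}
Consider \eqref{eq:Y} with $b=0$, under $\mathbf T$. There are positive constants $\eps_0,T_0,C$, depending only on $m,M,K,I$, with the following property. Assume that $T\le T_0$, and that $|\rho_i^2/\bar\rho_i^2-1|\le\eps_0$ on $[0,T]$ for some constants $\bar\rho_i\in[m/M,M/m]$. Then:

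i) for every solution, $\mu_i$ has a density and $\int_0^Tt^2\mu_i(t)^2dt\le C$;

ii) two solutions with the same initial law have the same one-dimensional marginals.
\end{proposition}

{\bf STEP1: straightening the curves.} Let $d_i=x_{i+1}-x_i$, choose $\ell\ge2$ larger than all the $d_i$, and set $c_i=i\ell$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Define
$$\Psi(t,x)=x-x_1(t)+\ell+\sum_{i<I}(\ell-d_i(t))\,\vartheta\Big(\frac{x-x_i(t)}{d_i(t)}\Big).$$
Then $1\le\Psi'_x\le C$, $|\Psi''_{xx}|\le C$, $|\Psi'_t|\le C\sum_i|x_i'(t)|$, and $\Psi(t,x)=x-x_i(t)+c_i$ near the curve $x_i$. Both $\Psi$ and its inverse in space are smooth functions of the space variable and of $(x_1(t),\dots,x_I(t))$, so the usual It\^o formula applies to them. Thus $X$ solves \eqref{eq:X} if and only if $Y=\Psi(t,X)$ solves \eqref{eq:Y} with the same $\beta_i$ and with the coefficients $\Psi'_x\sigma$ and $\Psi'_t+\Psi'_xb+\frac12\Psi''_{xx}\sigma^2$, composed with $\Psi^{-1}$. These satisfy the standing assumptions and $\mathbf T$, with the same traces.

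The new drift is bounded by a function in $L^2(0,T)$, so Novikov's condition holds. Girsanov's density is a functional of $Y$, and local times are unchanged by an equivalent change of measure. It is therefore enough to prove weak existence and uniqueness in law for \eqref{eq:Y} with $b=0$.

By $\mathbf R$, we can split $[0,T]$ into finitely many intervals on each of which Proposition \ref{prop:key} applies. The values of $\sigma$ at their endpoints play no role.

{\bf STEP2: uniqueness in law.} Applying ii) on successive intervals, we see that the law of $Y_s$ determines that of $Y_t$ for $t\ge s$. A solution conditioned on an event prior to time $s$ is still a solution on $[s,T]$. By induction, the initial law determines all finite-dimensional distributions.

{\bf STEP3: weak existence.} Take smooth $\beta_i^n$ with values in $(-1,1)$ converging a.e. to $\beta_i$, and solutions $Y^n$ given by (K1). On each interval $[s,s']$ of the partition, $(t-s)\mu_i^n(t)$ is bounded in $L^2$ by i). Moreover $\mu_i^n([s,s+\eps])\le C\sqrt\eps$ by Lemma \ref{lem:bounds}. So the densities are uniformly integrable, and Lemma \ref{lem:limit} gives a solution.

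{\bf STEP4: pathwise uniqueness.} Assume $\mathbf V$, and let $X,X'$ solve \eqref{eq:X} with the same $W$ and $X_0=X'_0$. By Lemma \ref{lem:max} and Step 2, $X\vee X'$ has the same law as $X$ and as $X'$. Hence $X=X\vee X'=X'$, and (K2) ends the proof. \qed

\section{Parabolic transmission problem with a measurable transmission coefficient}\label{sec:PDE}

In this section we prove Proposition \ref{prop:key}. We take $T\le1$ and set
$$\cL u=u'_t+\tfrac12\sigma^2u''_{xx}\ \text{ off the interfaces},\qquad
\cB_iu=\tfrac{1+\beta_i}2u'_x(\cdot,c_i+)-\tfrac{1-\beta_i}2u'_x(\cdot,c_i-).$$
We solve $\cL u=-f$, $\cB_iu=0$ by perturbation, in the spirit of \cite{SV}. The unknowns are normal derivatives on the interfaces, taken in $L^2(0,T)$. In this space, multiplication by a Borel function is harmless.

\subsection{Half-derivatives and boundary potentials}

Let $a$ be a Borel function on $\R$, bounded above and below by positive constants, and let $\tau(t)=\int_0^ta$. Define
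\begin{gather*}
\Lambda_ag(t)=\frac1{\sqrt{2\pi}}\int_t^\infty\frac{g(t)-g(s)}{(\tau(s)-\tau(t))^{3/2}}\,a(s)ds,\qquad
J_ah(t)=\frac1{\sqrt{2\pi}}\int_t^\infty\frac{h(s)\,a(s)ds}{(\tau(s)-\tau(t))^{1/2}},\\
P^a_zg(t)=\int_0^\infty k_z(r)\,g\big(\tau^{-1}(\tau(t)+r)\big)dr,\qquad k_z(r)=\frac{z\,e^{-z^2/2r}}{\sqrt{2\pi r^3}}.
\end{gather*}
In the variable $\tau$, these are the convolution operators with multipliers $\sqrt{-2i\xi}$, $1/\sqrt{-2i\xi}$ and $e^{-z\sqrt{-2i\xi}}$. If $h$ is $\frac14$-H\"older with compact support, the classical theory of fractional integrals shows that $J_ah$ is bounded, $[J_ah]_{3/4}\le C[h]_{1/4}$ and $\Lambda_aJ_ah=h$.

Let $g$ be bounded and $\frac34$-H\"older, and suppose that $H=\Lambda_ag$ is $\frac14$-H\"older and in $L^2$. Then $w(t,z)=P^a_zg(t)$ satisfies
\begin{gather}
w'_t+\tfrac12a\,w''_{zz}=0,\qquad w(\cdot,0)=g,\qquad w'_z=-P^a_zH,\qquad |w''_{zz}|\le C[H]_{1/4}\,z^{-1/2},\label{eq:w1}\\
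\big\|\sup_z|w'_z|\big\|_2^2+\int_0^\infty z\,\|w''_{zz}(\cdot,z)\|_2^2\,dz\le C\|H\|_2^2.\label{eq:w2}
\end{gather}
The bound in \eqref{eq:w1} follows from $\int\partial_zk_z\,dr=0$ and $\int|\partial_zk_z|r^{1/4}dr=Cz^{-1/2}$. The two bounds in \eqref{eq:w2} follow from the Hardy--Littlewood maximal theorem and from Plancherel's formula.

The next estimate is of the type of Calder\'on's commutator theorem. It is proved in the Appendix.

\begin{lemma}\label{lem:comm}
Let $m^2\le\tilde a\le M^2$ and $|a/\tilde a-1|\le\eps\le\frac12$, and set $S=\Lambda_aJ_{\tilde a}-\mathrm{Id}$. For every $\frac14$-H\"older function $h$ with compact support,
$$\|Sh\|_2\le C\eps\|h\|_2,\qquad[Sh]_{1/4}\le C\eps[h]_{1/4},\qquad C=C(m,M).$$
\end{lemma}

Let $\cH$ be the space of $\frac14$-H\"older functions on $[0,T]$ that vanish at $T$. We extend them by zero after $T$, and evenly to negative times. Let $a_i^\pm=(\sigma_i^\pm)^2$, extended by constants outside $[0,T]$. Let $S_i$ be the operator of Lemma \ref{lem:comm} for $\tilde a=a_i^-$ and $a=a_i^+/\bar\rho_i^2$. After restriction to $[0,T]$, it maps $\cH$ into $\cH$. We fix $\eps_0$ so that its norm is at most $\frac14$, both for $\|\cdot\|_2$ and for $[\cdot]_{1/4}$.

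Let $\zeta$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $h\in\cH$, set
$$g=J_{a_i^-}h,\qquad U_ih(t,c_i\pm z)=\zeta(z)\,P_z^{a_i^\pm}g(t)\quad(z\ge0).$$
This function is continuous and vanishes at $t=T$. Since $\Lambda_{a_i^-}g=h$ and $\Lambda_{a_i^+}g=\bar\rho_i^{-1}(h+S_ih)$, we have
\begin{equation}\label{eq:BU}
\cB_iU_ih=-\lambda_i(h+\omega_iS_ih),\qquad \cB_jU_ih=0\quad(j\ne i),
\end{equation}
where
$$\lambda_i=\frac{1+\beta_i}{2\bar\rho_i}+\frac{1-\beta_i}2\in\Big[\frac mM,\frac Mm\Big],\qquad\omega_i=\frac{1+\beta_i}{2\bar\rho_i\lambda_i}\in[0,1].$$
On each side of $c_i$, with $w=P_z^{a_i^\pm}g$,
$$\cL U_ih=\tfrac12\zeta\,(\sigma^2-a_i^\pm)\,w''_{zz}+\sigma^2(\zeta'w'_z+\tfrac12\zeta''w).$$
Now $|\sigma^2-a_i^\pm|\le C\sqrt z$ by $\mathbf T$, $\|g\|_{L^2(0,T)}\le C\|h\|_2$ by Young's inequality, and $|w|\le|g|+z\sup_z|w'_z|$. So \eqref{eq:w2} gives
\begin{equation}\label{eq:U}
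\|U_ih\|_{L^2(E)}+\|\cL U_ih\|_{L^2(E)}+\big\|\sup_x|(U_ih)'_x|\big\|_{L^2(0,T)}\le C\|h\|_2.
\end{equation}

\subsection{Proof of Proposition \ref{prop:key}}

Let $\cW_0$ be the space of smooth compactly supported functions on $E$ that vanish at $t=T$. Let
$$u=v+\sum_iU_ih_i,\qquad v\in\cW_0,\quad h_i\in\cH,$$
and let $\chi$ be Lipschitz on $[0,T]$ with $\chi(0)=0$. For every solution $Y$, the It\^o--Tanaka formula (see the Appendix) gives
\begin{equation}\label{eq:ito}
\int_E(\chi'u+\chi\,\cL u)\,p\,dxdt+\sum_i\int_0^T\chi\,\cB_iu\,d\mu_i=0.
\end{equation}

{\bf STEP1: proof of i).} Let $\nu(dt)=t\lambda_i(t)\mu_i(dt)$. Take $u=U_ih$ and $\chi(t)=t$ in \eqref{eq:ito}. By \eqref{eq:BU}, \eqref{eq:U} and Lemma \ref{lem:bounds} ii),
\begin{equation}\label{eq:apriori}
\int h\,d\nu\le\int|S_ih|\,d\nu+C\|h\|_2\qquad(h\in\cH).
\end{equation}
For $\delta>0$, set
$$A_\delta=\sup\Big\{\int|h|\,d\nu:\ h\in\cH,\ \|h\|_2+\delta[h]_{1/4}\le1\Big\}.$$
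This number is finite because $\nu$ is a finite measure. Passing from $h$ to $|h|$ increases neither norm. So \eqref{eq:apriori}, applied to $|h|$, gives $A_\delta\le\frac14A_\delta+C$. Thus $A_\delta$ is bounded independently of $\delta$, and $\int|h|d\nu\le C\|h\|_2$ for all $h\in\cH$. Since $\mu_i$ has no atoms and $\lambda_i\ge m/M$, this proves i).

{\bf STEP2: solving the transmission problem.} Let $\cW$ be the completion of $\cW_0$ for the norm $\|v\|_2+\|v'_t\|_2+\|v''_{xx}\|_2$. For $F\in L^2(E)$, the solution $v\in\cW$ of $v'_t+\frac12M^2v''_{xx}=F$ satisfies $\|\frac12M^2v''_{xx}\|_2\le\|F\|_2$. Hence $\|\cL v-F\|_2\le(1-m^2/M^2)\|F\|_2$, and a Neumann series gives a bounded right inverse $G:L^2(E)\to\cW$ of $\cL$. Moreover, the inequalities
$$\|v'_x(t,\cdot)\|_2^2\le2\|v'_t\|_2\|v''_{xx}\|_2,\qquad\sup_x|v'_x(t,x)|^2\le2\|v'_x(t,\cdot)\|_2\|v''_{xx}(t,\cdot)\|_2$$
give
\begin{equation}\label{eq:v}
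\big\|\sup_x|v'_x|\big\|_{L^2(0,T)}\le CT^{1/4}\|v\|_\cW.
\end{equation}

By \eqref{eq:BU}, \eqref{eq:U} and \eqref{eq:v}, the maps sending $(v,h_1,\dots,h_I)$ to $u$, $\cL u$ and $\cB_iu$ extend continuously to $\cW\times L^2(0,T)^I$, with values in $L^2$. The Lipschitz constant $N(t)$ of $u(t,\cdot)$ then belongs to $L^2(0,T)$. By Step 1 and Lemma \ref{lem:bounds} ii), identity \eqref{eq:ito} extends as well.

Let $f\in L^2(E)$. We have $\cL u=-f$ and $\cB_iu=0$ as soon as
$$v=-G\Big(f+\sum_j\cL U_jh_j\Big),\qquad h_i=-\omega_iS_ih_i+\lambda_i^{-1}\beta_i\,v'_x(\cdot,c_i).$$
This is an affine fixed point equation for $(h_i)$ in $L^2(0,T)^I$, whose linear part has norm at most $\frac14+CT^{1/4}$. It has a solution if $T_0$ is small.

{\bf STEP3: proof of ii).} Take this $u$ and $\chi(t)=\min(t/s,1)$ in \eqref{eq:ito}. We get the Feynman--Kac identity
$$\E\int_0^T\min(t/s,1)\,f(t,Y_t)\,dt=\frac1s\int_0^s\E\,u(t,Y_t)\,dt.$$
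By Lemma \ref{lem:bounds} i), $|\E u(t,Y_t)-\E u(t,Y_0)|\le CN(t)\sqrt t$. So for two solutions with the same initial law, the right sides differ by at most
$$\frac Cs\int_0^sN(t)\sqrt t\,dt\le C\|N\|_{L^2(0,s)}.$$
This tends to $0$ with $s$. Hence the two solutions have the same density $p$, and by path continuity the same marginals at every time. \qed

\section{Failure of uniqueness in law}\label{sec:counter}

Both examples use coefficients nested on infinitely many scales, as does Nadirashvili's counterexample for elliptic operators \cite{Na}.

\subsection{Rough curves: proof of Theorem \ref{thm:curve}}

By symmetry we may assume $\beta>0$. For a continuous piecewise linear $\gamma$, Theorem \ref{thm:main} gives a unique strong solution $X^{\gamma,\beta}$ of \eqref{eq:skew}, and likewise from any other initial time and position. By Lemma \ref{lem:max} and uniqueness, solutions that are ordered at some time remain ordered. Also, for $s<t$,
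\begin{equation}\label{eq:mono}
X_s+W_t-W_s\le X_t\le\max\big(X_s,\sup_{[s,t]}\gamma\big)+\operatorname{osc}_{[s,t]}W.
\end{equation}
The idea is that fast oscillations turn a weakly skewed curve into an almost reflecting one.

{\bf STEP1: a sawtooth increases the skewness.} Let $\mathcal G$ be the set of continuous piecewise linear functions on $[0,1]$ that vanish at $0$ and $1$. Let $\cC_\beta$ be the closure of $\{X^{\gamma,\beta}:\gamma\in\mathcal G\}$ for uniform convergence in probability. We claim that for $0<\beta<1$,
\begin{equation}\label{eq:amp}
X^{0,\beta'}\in\cC_\beta,\qquad\text{where }\beta'=\tanh\theta,\quad\theta=\frac\beta{1-\beta}.
\end{equation}
Fix $h>0$. Let $\gamma_n\in\mathcal G$ have period $1/n$. In each period it rises linearly from $0$ to $h$ in time $n^{-1}-n^{-2}$, with slope $v\sim hn$, and falls back linearly in time $n^{-2}$. Write $X^n=X^{\gamma_n,\beta}$, $L=L^{\gamma_n}(X^n)$ and $\phi(y)=e^{2v\min(y,0)}$. On a rising interval $[s,s']$, the It\^o--Tanaka formula gives
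$$(1-\beta)v\,(L_{s'}-L_s)=\phi(X^n_s)-\phi(X^n_{s'}-h)+N,\qquad N=\int_s^{s'}\phi'(X^n-\gamma_n)dW.$$
Thus $(1-\beta)v\,\E(L_{s'}-L_s)\le1$, and the same formula applied to $\phi^2$ gives $\E N^2\le3$. In particular $\E(L_{s'}-L_s)^2\le Cn^{-2}$. By symmetry, the expected local time of a falling interval is at most $1/(hn^2)$. We sum over the rising intervals $[s_k,s_k']$ and use Doob's inequality for the terms $N$. This gives, uniformly in $t$ and in probability,
$$X^n_t=W_t+\frac\theta v\sum_{s_k'\le t}\big[\phi(X^n_{s_k})-\phi(X^n_{s_k'}-h)\big]+o(1).$$
Each term contributes $O(1/n)$. So $(X^n,W)$ is tight, and in any limit $X-W$ is Lipschitz. Such an $X$ spends zero time in $\{0,h\}$, and $\phi\to\1_{(0,\infty)}$ locally uniformly off $0$. Therefore
$$X_t=W_t+\theta h^{-1}\int_0^t\1_{(0,h)}(X_s)ds.$$
This equation has a unique strong solution, so $X^n$ converges to it in probability. Letting $h\downarrow0$, (K3) gives \eqref{eq:amp}.

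{\bf STEP2: iteration.} Let $\Gamma$ be piecewise linear with $\Gamma(0)=0$. As functionals of the driving path, $X^{\gamma+\Gamma,\beta}(W)=\Gamma+X^{\gamma,\beta}(W-\Gamma)$, and the laws of $W-\Gamma$ and $W$ are equivalent. Consequently,
\begin{equation}\label{eq:shift}
X^{\gamma_n,\beta}\to X^{0,\beta'}\quad\Longrightarrow\quad X^{\gamma_n+\Gamma,\beta}\to X^{\Gamma,\beta'}.
\end{equation}
In particular, \eqref{eq:amp} implies $\cC_{\beta'}\subset\cC_\beta$. The map $\beta\mapsto\beta'$ is continuous, and $\beta'>\beta$ because $\operatorname{artanh}\beta<\beta/(1-\beta)$. Its iterates therefore tend to $1$. So $\cC_\beta$ contains $X^{0,\beta''}$ for values $\beta''$ arbitrarily close to $1$. This is trivially true for $\beta=1$ as well.

Call a continuous piecewise linear $\gamma$ on $[0,\Delta]$ a \emph{pusher} of duration $\Delta$, length $D$ and error $e$ if
$$\gamma(0)=0,\qquad\gamma(\Delta)=D,\qquad\P(X^{\gamma,\beta}_\Delta<D)\le e.$$
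Take $\Gamma(t)=10t$. Under the equivalent measure that makes $W-\Gamma$ a Brownian motion, the event $\{X_1^{\Gamma,\beta''}\le10\}$ has probability $(1-\beta'')/2$. So its $\P$-probability tends to $0$ as $\beta''\to1$. By \eqref{eq:shift}, there is a pusher $\pi_0$ of duration $1$, length $10$ and error $10^{-5}$.

{\bf STEP3: reducing the error at polynomial cost.} A pusher may be translated to start at any point $(s,y)$. We say that it \emph{succeeds} if the solution started from $(s,y)$ ends in $[y+D,\infty)$. By comparison, every solution with $X_s\ge y$ then does so. Successes on disjoint time intervals are independent.

Given a pusher $\pi_n$ with parameters $(\Delta_n,D_n,e_n)$, we build $\pi_{n+1}$ from three pieces:
\begin{itemize}
\item $56$ consecutive copies of $\pi_n$, going from $0$ to $56D_n$;
\item a linear descent to $-28D_n$ in time $84\Delta_n$;
\item $56$ further copies of $\pi_n$, ending at $28D_n$.
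\end{itemize}
Then $\Delta_n=196^n$, $D_n=10\cdot28^n$, the Lipschitz constant does not increase, and $\|\pi_n\|_\infty\le CD_n$. Suppose that $W$ oscillates by at most $D_{n+1}$ on $[0,\Delta_{n+1}]$, and that all the copies in at least one of the two groups succeed. Then $\pi_{n+1}$ succeeds, by \eqref{eq:mono}. Hence we may take
$$e_{n+1}=(56e_n)^2+2\exp\Big(-\frac{D_{n+1}^2}{8\Delta_{n+1}}\Big)=(56e_n)^2+2e^{-50\cdot4^n}.$$
By induction, $e_n\le10^{-5}4^{-n}$.

{\bf STEP4: the curve.} Let $d_j=e^{-\sqrt j}$. Apply Brownian scaling to $\pi_n$, with $n=\lceil\log_2j\rceil$, so that its length becomes $d_j$. We obtain a pusher of duration $\delta_j\le d_j^2$ and error $j^{-2}$, with Lipschitz constant at most $Cj^5/d_j$ and supremum norm at most $Cd_j$. Set
$$t_j=\sum_{i\ge j}\delta_i,\qquad y_j=\sum_{i\ge j}d_i,\qquad\text{so that}\quad y_j\ge\sqrt j\,d_j,\quad t_j\le d_jy_j.$$
Fix a large $j_0$ with $t_{j_0}<T$. For $j\ge j_0$, let $\gamma$ on $[t_{j+1},t_j]$ be the $j$-th pusher, started at $(t_{j+1},y_{j+1})$. Let $\gamma(0)=0$, and let $\gamma$ be constant after $t_{j_0}$. Then $\gamma$ is continuous, and $\gamma>y_j/2$ on $[t_{j+1},t_j]$ if $j_0$ is large enough. For $1\le p<2$,
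$$\int_0^T|\gamma'|^pdt\le C\sum_jj^{10}d_j^{2-p}<\infty.$$

{\bf STEP5: two solutions.} Let $\overline X^j$ and $\underline X^j$ be the solutions started from $(t_j,y_j)$ and $(t_j,0)$, extended by constants to $[0,t_j]$. Let $j>k\ge j_0$. If the pushers $k,\dots,j-1$ all succeed, then $\overline X^j_{t_k}\ge y_k$. If $\sup_{[t_j,t_i]}(W-W_{t_j})\le y_i/2$ for all $k\le i<j$, then $\underline X^j$ does not meet $\gamma$ before $t_k$, and $\underline X^j_{t_k}\le y_k/2$. Since $y_i^2/t_i\ge\sqrt i$, we obtain
\begin{equation}\label{eq:two}
\P(\overline X^j_{t_k}\ge y_k)\ge1-\sum_{i\ge k}i^{-2},\qquad\P(\underline X^j_{t_k}\le y_k/2)\ge1-\sum_{i\ge k}e^{-\sqrt i/8}.
\end{equation}
Fix $k$ so that both bounds exceed $\frac12$.

Both sequences are tight. On $[s,T]$ with $s>0$, this follows from Lemma \ref{lem:bounds} applied to $X-\gamma$, and near time $0$ it follows from \eqref{eq:mono}. Any limit, taken jointly with $W$, has the form $X=W+\beta K$, where $K$ is continuous and nondecreasing, $K_0=0$, and $dK$ is carried by $\{X=\gamma\}$. On $[s,T]$, where $\gamma'$ is bounded, we pass to the limit in Tanaka's formula as in Lemma \ref{lem:limit} and find $dK=dL^\gamma(X)$. As $s$ is arbitrary, $X$ solves \eqref{eq:skew}. The events in \eqref{eq:two} are closed and disjoint, so the two limits have different laws. \qed

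\subsection{Rough ratios: proof of Theorem \ref{thm:ratio}}

We use the coefficients to imitate a logical gate, and iterate it as in the relay circuits of Moore and Shannon \cite{MS}.

{\bf STEP1: elementary phases.} Let $\delta$ and $\eta$ be small, and set $\kappa=\delta^5/2$. A \emph{program} is a triple of step functions $(\sigma^+,\sigma^-,\beta)$, with $\sigma^\pm\in\{\eta,1\}$ and $|\beta|<1$. Its \emph{mirror} is $(\sigma^-,\sigma^+,-\beta)$. While the coefficients are constant, the solution $Y$ is such that $Y^+/\sigma^+-Y^-/\sigma^-$ is a Skew Brownian motion. Its excursions are positive with probability
$$q=\frac{(1+\beta)/\sigma^+}{(1+\beta)/\sigma^++(1-\beta)/\sigma^-},$$
and any $q\in(0,1)$ can be obtained by a choice of $\beta$. The solution associated with a program is thus a well-defined Markov process.

Let $C^+$ be the constant program with $(\sigma^+,\sigma^-,q)=(1,\eta,\eta)$, and $R^+$ the one with $(\sigma^+,\sigma^-,q)=(1,\eta,1-\eta)$. Let $C^-$ and $R^-$ be their mirrors. Each has duration $(1-\delta^4-\delta^8)/5$.

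Call an event \emph{likely} if it fails with probability at most $C\delta+o(1)$. Here $C$ is universal and $o(1)\to0$ as $\eta\to0$ with $\delta$ fixed, uniformly in the starting point and the program. Writing $y$ and $y'$ for the initial and final positions, the following events and their mirror images are likely:
\begin{itemize}
\item[(a)] for $C^+$: $y'\ge\min(y,0)-\kappa$, and if $y\le2\delta$, also $y'\le\min(y,0)+\kappa$;
\item[(b)] for $R^+$: $y'\ge2\delta$ if $y\ge0$, and $|y'-y|\le\kappa$ if $y\le-\delta^5$;
\item[(c)] for any program of duration $r^2\le1$: $|y'-y|\le r/(2\delta)$.
\end{itemize}
Indeed, in (a) and (b), displacements on the negative side are $O(\eta)$. Over the duration of a phase, a Brownian motion started in $[0,2\delta]$ avoids $0$ with probability $O(\delta)$, and a reflected Brownian motion ends in $[0,2\delta]$ with probability $O(\delta)$. After a visit to $0$, the final sign is positive with probability $q$. Finally, (c) follows from Lemma \ref{lem:bounds} i).

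{\bf STEP2: the gate.} A program on $[0,1]$ is \emph{positive with error $e$} if $\P(y'\ge\delta)\ge1-e$ for all $y\ge-\delta$. It is \emph{negative with error $e$} if $\P(y'\le-\delta)\ge1-e$ for all $y\le\delta$. Given a program $H$ on $[0,1]$, let $H_1$ and $H_2$ be its mirror, compressed in time to durations $\delta^4$ and $\delta^8$. By scaling, the threshold $\delta$ becomes $\delta^3$ for $H_1$ and $\delta^5$ for $H_2$. Let $\cA H$ be the program on $[0,1]$ that runs
$$C^+,\ C^-,\ H_1,\ C^+,\ H_2,\ R^+,\ R^-$$
in this order. In the next two paragraphs we restrict to the likely events (a)--(c).

Suppose that $H$ is negative with error $e$, so that its mirror is positive, and start from $y\ge-\delta$. Except with probability $2e$, the positions after the seven pieces are successively at least
$$-2\delta,\quad-\kappa,\quad\delta^3,\quad-\kappa,\quad\delta^5,\quad2\delta,\quad\delta.$$
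So $\cA H$ is positive with error $2e+C\delta+o(1)$.

Suppose that $H$ is positive with error $e$, and start from $y\le\delta$. After $C^+$ and $C^-$, the position is at most $2\kappa\le\delta^3$. After $H_1$ it is at most $\delta$ by (c), and with conditional probability at least $1-e$ it is at most $-\delta^3$. In the latter case, (a) and (c) show that it is at most $-\delta^5$ after $H_2$. Otherwise it is at most $\kappa$ after $C^+$, so $H_2$ brings it to $-\delta^5$ or below with conditional probability at least $1-e$. From there, $R^+$ leaves it negative and $R^-$ takes it below $-\delta$. So $\cA H$ is negative with error $e^2+C\delta+o(1)$.

Fix $\delta$, and then $\eta$, so that all the terms $C\delta+o(1)$ are at most $\frac1{100}$. Then $\cA$ maps positive programs with error $\frac1{10}$ to negative programs with error $\frac1{50}$, and conversely. The constant program $H^+$ with $\sigma^\pm=1$ and $q=1-\eta$ is positive with error $C\delta+\eta\le\frac1{100}$. Its mirror $H^-$ is negative with the same error. Thus, for every $n$, $\cA^{2n}H^+$ is positive and $\cA^{2n}H^-$ is negative, with errors at most $\frac1{10}$.

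{\bf STEP3: the limit.} The program $\cA^nH$ depends on $H$ only on a set $K_n$. This set is a union of $2^n$ intervals $J$ with $\sum_J|J|^{1/2}=(\delta^2+\delta^4)^n$, and $K_{n+1}\subset K_n$. Hence $\cA^{2n}H^+$ and $\cA^{2n}H^-$ converge a.e. to the \emph{same} Borel triple $(\sigma^+,\sigma^-,\beta_1)$. We may take $\beta_1$ with finitely many values, all in $(-1,1)$.

By Lemma \ref{lem:bounds} i), the expected local time on $K_n$ is at most $C(\delta^2+\delta^4)^n$ for any program. Outside $K_n$, the programs $\cA^kH^\pm$ with $k\ge n$ consist of the same finitely many constant phases. On a phase that starts at time $s$, the density of the expected local time is at most $C_\eta(t-s)^{-1/2}$, by the description in Step 1. These densities are therefore uniformly integrable.

Lemma \ref{lem:limit} now gives two solutions of the limit equation, both started from $0$. One satisfies $\P(X_1\ge\delta)\ge\frac9{10}$, and the other satisfies $\P(X_1\le-\delta)\ge\frac9{10}$. \qed

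\appendix
\section{The It\^o--Tanaka formula}

\begin{proof}[Proof of \eqref{eq:ito}]
The classical It\^o and Tanaka formulas, with the product rule, give
\begin{equation}\label{eq:itopath}
du(t,Y_t)=u'_x\sigma\,dW_t+\cL u\,dt+\sum_j\cB_ju\,dL^j_t
\end{equation}
for $u=w+k(t)|x-c_i|$, with $w\in C^{1,2}$ and $k\in C^1$.

Now let $u=U_ih$. It is defined for all real $t$ and is continuous. By \eqref{eq:w1}, $u'_x$ is bounded and continuous up to the interface from each side, and $|u'_t|+|u''_{xx}|\le C|x-c_i|^{-1/2}\1_{|x-c_i|\le1}$. This bound is integrable for the expected occupation measure of $Y$, by \eqref{eq:LT}.

Mollify $u$ in time. The result has the form $w+k(t)|x-c_i|$, where $k$ is smooth, $w$, $w'_t$ and $w'_x$ are continuous, and $|w''_{xx}|\le C|x-c_i|^{-1/2}$. Mollification of $w$ in space preserves this bound up to a constant. Apply \eqref{eq:itopath}, and remove the two mollifications in turn by dominated convergence, using that $Y_t$ has a density for a.e. $t$. So \eqref{eq:itopath} holds for $U_ih$. Apply the product rule to $\chi u$ and take expectations. Since $\chi(0)=0$ and $u(T,\cdot)=0$, we obtain \eqref{eq:ito}.
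\end{proof}

\section{The commutator estimate}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
After the change of time $t\mapsto\int_0^t\tilde a$, we may assume that $\tilde a=1$ and $|a-1|\le\eps$. Let $g=J_1h$, so that $Sh=\Lambda_ag-\Lambda_1g$.

{\bf STEP1: the H\"older bound.} We have $Sh(t)=\int_t^\infty k(t,s)(g(t)-g(s))ds$, where
$$|k(t,s)|\le C\eps(s-t)^{-3/2},\qquad|\partial_tk(t,s)|\le C\eps(s-t)^{-5/2}.$$
Compare the values at $t$ and $t+r$. The region $s<t+2r$ contributes at most $C\eps[g]_{3/4}r^{1/4}$ to each of them. For $s>t+2r$, the integrands differ by at most
$$C\eps[g]_{3/4}\big(r(s-t)^{-7/4}+r^{3/4}(s-t)^{-3/2}\big),$$
whose integral is of the same order. We conclude with $[g]_{3/4}\le C[h]_{1/4}$.

{\bf STEP2: a resolvent formula.} For the $L^2$ bound we use the paraproduct method of Coifman and Meyer \cite{CM}. For bounded $\phi$, let
$$R^a_r\phi(t)=\frac1r\int_t^\infty e^{-(\tau(s)-\tau(t))/r}\phi(s)a(s)ds.$$
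This is the bounded solution $w$ of $w-ra^{-1}w'=\phi$. Fubini's theorem and this differential equation give, respectively,
$$\Lambda_ag=\frac{\sqrt2}\pi\int_0^\infty(g-R^a_rg)\,r^{-3/2}dr,\qquad R^1_rg-R^a_rg=R^a_r\big[(1-a^{-1})\,r\,(R^1_rg)'\big].$$
Set $Q_rh=r^{1/2}(R^1_rg)'$. The operator $Q_r$ is a Fourier multiplier of modulus $|r\xi|^{1/2}(2+2r^2\xi^2)^{-1/2}$. For $f$ continuous with compact support, we obtain
$$\int Sh\,f\,a\,dt=\frac{\sqrt2}\pi\int_0^\infty\!\!\int Q_rh\,(a-1)\,v_r\,dt\,\frac{dr}r,\qquad v_r(t)=\frac1r\int_{-\infty}^te^{-(\tau(t)-\tau(s))/r}f(s)a(s)ds.$$
Let $\varphi(u)=\sgn(u)\min(|u|^{-3/4},|u|^{-5/4})$ and $\varphi_r=r^{-1}\varphi(\cdot/r)$. Since $\varphi$ is odd and strictly decreasing on $(0,\infty)$, $\hat\varphi$ vanishes only at $0$. A change of variable then shows that $|\hat\varphi(\xi)|$ is comparable to $\min(|\xi|^{1/4},|\xi|^{-1/4})$. Divide and multiply by $\hat\varphi(r\xi)$. The Plancherel and Cauchy--Schwarz relations bound the integral above by $C\|h\|_2\Sigma^{1/2}$, where
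$$\Sigma=\int_0^\infty\big\|\varphi_r*\big((a-1)v_r\big)\big\|_2^2\,\frac{dr}r.$$
It remains to prove that $\Sigma\le C\eps^2\|f\|_2^2$.

{\bf STEP3: the square function.} Write
$$\varphi_r*((a-1)v_r)(t)=v_r(t)\,\varphi_r*(a-1)(t)+\int\varphi_r(t-s)(a(s)-1)(v_r(s)-v_r(t))\,ds.$$
For the first term, let $\nu=|\varphi_r*(a-1)(t)|^2\,dt\,dr/r$. For any interval $J$, we have $\nu(J\times(0,|J|))\le C\eps^2|J|$. To see this, use Plancherel's formula for $(a-1)\1_{3J}$, and the bound $C\eps(r/|J|)^{1/4}$ on $J$ for the convolution of the remaining part. Moreover, $|v_r(t)|$ is at most a constant times the Poisson integral of $|f|$ at $(t,r)$. Carleson's embedding theorem \cite[Section II.2]{St} gives $\int|v_r|^2d\nu\le C\eps^2\|f\|_2^2$.

For the second term, we use the Cauchy--Schwarz inequality and $|\varphi_r(u)|\le r^{1/4}|u|^{-5/4}$. Its contribution to $\Sigma$ is at most
$$C\eps^2\int_0^\infty r^{1/4}\iint\frac{|v_r(s)-v_r(t)|^2}{|t-s|^{5/4}}\,ds\,dt\,\frac{dr}r.$$
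The bi-Lipschitz change of variable $\tau$ changes this by a bounded factor. It turns $v_r$ into the convolution of $F=f\circ\tau^{-1}$ with $r^{-1}e^{-u/r}\1_{u>0}$. By Plancherel's formula, the contribution is at most
$$C\eps^2\int|\hat F(\xi)|^2\int_0^\infty\frac{|r\xi|^{1/4}}{1+r^2\xi^2}\,\frac{dr}r\,d\xi\le C\eps^2\|f\|_2^2.\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} S. Bouhadou, Y. Ouknine, On the time inhomogeneous skew Brownian motion, Bull. Sci. Math. 137 (2013); arXiv:1204.0718.
\bibitem{CM} R. Coifman, Y. Meyer, Au del\`a des op\'erateurs pseudo-diff\'erentiels, Ast\'erisque 57 (1978).
\bibitem{EM12} P. \'Etor\'e, M. Martinez, On the existence of a time inhomogeneous skew Brownian motion and some related laws, Electron. J. Probab. 17 (2012), no. 19.
\bibitem{EM} P. \'Etor\'e, M. Martinez, Time inhomogeneous Stochastic Differential Equations involving the local time of the unknown process, and associated parabolic operators, Stochastic Process. Appl. 128 (2018); arXiv:1608.07149.
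\bibitem{HS} J. M. Harrison, L. A. Shepp, On skew Brownian motion, Ann. Probab. 9 (1981), 309--313.
\bibitem{Kr} N. V. Krylov, Controlled Diffusion Processes, Springer, 1980.
\bibitem{Ku} T. G. Kurtz, Weak and strong solutions of general stochastic models, Electron. Commun. Probab. 19 (2014).
\bibitem{LG83} J.-F. Le Gall, Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles, S\'em. Probab. XVII, Lecture Notes in Math. 986 (1983), 15--31.
\bibitem{LG84} J.-F. Le Gall, One-dimensional stochastic differential equations involving the local times of the unknown process, Lecture Notes in Math. 1095 (1984), 51--82.
\bibitem{MO} M. Martinez, I. Ohavi, Martingale problem for a Walsh spider process with spinning measure selected from its own local time, arXiv:2310.19354.
\bibitem{MS} E. F. Moore, C. E. Shannon, Reliable circuits using less reliable relays, J. Franklin Inst. 262 (1956).
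\bibitem{Na} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, Ann. Scuola Norm. Sup. Pisa 24 (1997).
\bibitem{RY} D. Revuz, M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999.
\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, Multidimensional Diffusion Processes, Springer, 1979.
\bibitem{Tr} G. Trutnau, Pathwise uniqueness of the squared Bessel and CIR processes with skew reflection on a deterministic time dependent curve, Stochastic Process. Appl. 121 (2011); arXiv:0804.0123.
\bibitem{Wa} C. Wang, Perturbed Brownian motion reflected at a time-dependent boundary, arXiv:2609.20491.
\bibitem{We} S. Weinryb, \'Etude d'une \'equation diff\'erentielle stochastique avec temps local, S\'em. Probab. XVII, Lecture Notes in Math. 986 (1983), 72--77.
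\bibitem{Wi} D. Wilson, The local time-space integral and stochastic differential equations, arXiv:1812.07566.
\end{thebibliography}
\end{document}
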